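\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=660pt]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{asmp}{Assumption}

\begin{document}

\title{Optimal density evolution with congestion as a hydrodynamic limit:\\
from $N$ agents with short-range repulsion\\ to variational Mean Field Games and incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ deterministic agents on the torus of dimension $d\ge2$. Each pays its kinetic energy and a pair repulsion whose range is the distance $N^{-1/d}$ between neighbours. Hard spheres and Riesz potentials $|x|^{-s}$ with $s>d$ are included. We prove that the action $\Gamma$-converges, on the space of measures on paths, to the kinetic energy plus a local congestion cost, which is the ground state energy of the repulsion. The limit holds at all densities up to close packing, and for flows in which different streams cross. This derives first order variational Mean Field Games, with penalized or constrained density, from the potential-minimizing Nash equilibria of games with purely local interaction. It also derives Brenier's least action principle for incompressible fluids from hard spheres, including in dimension two. At this range other Nash equilibria may have a different limit. For a smoothed power congestion we show that all of them have the same limiting density once the number of neighbours tends to infinity.
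\end{abstract}

\section{Introduction}

A basic model for a crowd which plans its motion and dislikes congestion is the minimization of
\begin{equation}\label{euler}
\int_0^T\!\!\int\Big(\frac12\rho|v|^2+f(\rho)+V\rho\Big)\dd x\dd t+\int\Psi\dd\rho_T
\end{equation}
among solutions of $\partial_t\rho+\nabla\cdot(\rho v)=0$ with given $\rho_0$. The function $f$ is convex. Minimizers describe the equilibria of a first order Mean Field Game (MFG) in which an agent at $x$ pays $f'(\rho_t(x))$, see \cite{LL,Card15,BCS}. If $f$ only takes the values $0$ and $+\infty$, one gets the density-constrained games of \cite{CMS}. If the density is forced to be constant and every particle has a prescribed destination, the Lagrangian form of the problem is Brenier's model of incompressible fluids \cite{Brenier}.

Much work has gone into justifying the word ``equilibrium''. Lavenant and Santambrogio \cite{LS} proved $L^\infty$ bounds on the optimal density, which show that the agents are optimal against all competing curves. They treated the pressure of the constrained game in \cite{LS2}. Finer regularity is studied, in dimension one, in \cite{CMP,Munoz}. These results start from the continuum. The present paper is about the step which comes before: whether \eqref{euler} describes a large finite population.

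The known derivations let each agent interact with many others. For smooth nonlocal costs, see \cite{FS} for deterministic games and \cite{FLOS} for optimal control. Local costs are reached by shrinking the range of the interaction slowly, either in the presence of noise \cite{Card17,FGL} or through a regularization of the congestion term \cite{Sarrazin}. In a crowd, however, an agent is only hindered by a few neighbours, and no law of large numbers produces the cost. The natural microscopic action is
\begin{equation}\label{AN}
\A_N(\gamma)=\int_0^T\Big(\frac1{2N}\sum_i|\dot\gamma_i|^2+\frac1N\sum_{i<j}w\Big(\frac{|\gamma_i-\gamma_j|}{\e}\Big)\Big)\dd t,\qquad \e=N^{-1/d}.
\end{equation}

The static part of this problem is well understood. The least energy per unit volume at density $\rho$ is a convex function $f(\rho)$, and the interaction energy $\Gamma$-converges to $\int f(\rho)$; see \cite{Ruelle}, \cite{HS} for Riesz potentials, and \cite{BM} for a general class containing hard spheres. It is not clear that this survives motion. Configurations of nearly minimal energy are close to rigid, whereas a flow shears them and may send one stream through another. Hard spheres near close packing have almost no room to get past each other. For crowds driven by a gradient flow, such effects make the hard-disc model differ from its macroscopic counterpart \cite{MRSV}. The microscopic derivations of constrained dynamics known to us, such as \cite{Perrin}, are one-dimensional.

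\bigskip

We prove that, for agents who minimize the action, none of these effects has a macroscopic cost. In every dimension $d\ge2$, the functional \eqref{AN} $\Gamma$-converges to
\begin{equation}\label{A}
\A(Q)=\int\!\!\int_0^T\frac12|\dot\gamma|^2\dd t\dd Q(\gamma)+\int_0^T\!\!\int f(\rho_t)\dd x\dd t ,
\end{equation}
where $Q$ is a probability on paths and $\rho_t$ is its marginal at time $t$ (Theorem \ref{main}). Riesz potentials give \eqref{euler} with $f(\rho)=c\rho^{1+s/d}$, which is in the strong congestion class of \cite{LS}. Hard spheres give the density constraint, with the optimal sphere packing density as threshold. Letting the spheres approach close packing gives Brenier's problem. Shnirelman \cite{Shn94} showed that Brenier's flows can be approximated in action by classical incompressible flows when $d\ge3$, and that this fails when $d=2$. Hard discs thus approximate flows which diffeomorphisms cannot.

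The minimizers of the $N$-agent problem are Nash equilibria of a potential game. Our result at range $\e$ concerns these equilibria, and it is false for arbitrary ones (Remark \ref{cage}). Theorem \ref{all} complements it: with a smoothed power congestion, no selection is needed once the range is large compared to $\e$, however slowly the ratio grows. We work on the torus and do not prove rates of convergence.

Section 2 contains the assumptions and the statements. Section 3 proves an estimate on the cost of rearranging a packing, and Section 4 shows how to separate crossing streams. They are combined in Section 5. Section 6 treats longer ranges, and the properties of $f$ are proved in the Appendix.

\subsection{Structure of the proof}

The lower bound follows from the static problem. For the upper bound we have to move $N$ labelled agents along a given flow while keeping them close to a ground state.

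Suppose first that there is a single smooth velocity field. We cut space into cubes of side $h$, place a near ground state in each cube with a thin empty margin, and translate these blocks rigidly along the flow. They stay apart for a time $\tau$ which does not depend on $h$. After that time new blocks must be formed, which moves every agent by $O(h)$. The main tool is an estimate for the cost of this operation. If two configurations $X$ and $Y$ have a fixed, arbitrarily small, relative clearance between the agents, they can be joined by a path which keeps part of this clearance and satisfies
\begin{equation}\label{heur}
\text{length in }\ell^2\ \le\ C\big(\|X-Y\|_{\ell^3}+\e\big),
\end{equation}
with normalized norms and $C$ independent of $N$. All the rearrangements together then cost $O(h/\tau)$. To prove \eqref{heur}, we collect the clearance of a large neighbourhood to dilute a small region, inside which the agents move freely. This reduces the question to routing tokens on a grid.

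If several streams cross, the agents of a block drift apart by $O(\tau)$ at each step, and the total cost of the rearrangements is of order one. We therefore modify the flow first. Two streams can be arranged in thin lanes parallel to their relative velocity. Iterating this, we obtain a flow with exactly the same total density and almost the same trajectories, in which most agents move with the local mean velocity. The constant in \eqref{heur} is fixed by the total density and the accuracy required in the energy, so it does not deteriorate as the lanes become finer.

Estimate \eqref{heur} is an analogue of Shnirelman's inequality for volume-preserving maps \cite{Shn85}, whose proof also goes through permutations of a grid. The closest result for discs that we know is the bounded stretch theorem of Demaine, Fekete, Keldenich, Meijer and Scheffer \cite{DFKMS}, which concerns grids and well separated discs. Here the clearance has to be arbitrarily small. We use the routing theorem of \cite{ACG}. The lanes are built by convex integration, with localized plane waves and a quadratic functional as in \cite{DLS}.

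\section{Notation and presentation of the problems}

Throughout, $\T=\R^d/\Z^d$ with $d\ge2$, $|x-y|$ is the distance on $\T$, $T>0$ is fixed and $\e=N^{-1/d}$. Absolutely continuous measures are identified with their densities.

\subsection{Configurations and the congestion cost}

A family of points has \emph{spacing} $r$ if its mutual distances are at least $r$. The largest cardinality of a subset of $[0,L]^d$ with spacing $1$ is $(\Delta+o(1))L^d$ as $L\to\infty$, where $\Delta$ is the sphere packing constant, counted in points per unit volume.

\begin{asmp}\label{as}
The potential $w:[0,\infty)\to[0,\infty]$ is nonincreasing, lower semicontinuous (l.s.c.), not identically zero, and $\int_R^\infty w(s)s^{d-1}\dd s<\infty$ for some $R$. With
\[
r_0=\inf\{s:w(s)<\infty\},\qquad \rho_*=\Delta r_0^{-d}\in(0,\infty],
\]
we have $\rho_*>1$.
\end{asmp}

The number $r_0$ is the diameter of the hard core, and may be zero. The last condition says that $N$ cores of diameter $r_0\e$ fit in the torus with room to spare. Assumption \ref{as} is in force from now on.

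Let $\mathcal E(n,L)$ be the infimum of $\sum_{i<j}w(|x_i-x_j|)$ over $x_1,\dots,x_n\in[0,L]^d$, and set
\begin{equation}\label{f}
f(\rho)=\inf\Big\{\liminf_{k\to\infty}L_k^{-d}\mathcal E(n_k,L_k)\ :\ L_k\to\infty,\ n_kL_k^{-d}\to\rho\Big\}.
\end{equation}
The following form of the thermodynamic limit is proved in the Appendix.

\begin{lm}\label{eos}
The function $f$ is convex, l.s.c., nondecreasing and superlinear, with $f(0)=0$. It is finite and continuous on $[0,\rho_*)$ and infinite on $(\rho_*,\infty)$.

Moreover, given $M<\rho_*$ and $\kappa>0$, there are $r>r_0$ and $L_0$ such that, for $L\ge L_0$ and $n\le ML^d$, the cube $[0,L]^d$ contains $n$ points with spacing $r$ and energy at most $L^d(f(nL^{-d})+\kappa)$.
\end{lm}

For $w(t)=t^{-s}$ with $s>d$, scaling gives $f(\rho)=c_{s,d}\,\rho^{1+s/d}$ with $c_{s,d}>0$. For \emph{hard spheres}, that is $w=\infty$ on $[0,r_0)$ and $w=0$ elsewhere, $f$ is $0$ on $[0,\rho_*]$ and $+\infty$ beyond.

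For $\rho\in\Prob(\T)$ we set $F(\rho)=\int f(\rho)\dd x$ if $\rho$ is absolutely continuous, and $F(\rho)=+\infty$ otherwise. This functional is convex and weakly l.s.c.

A \emph{configuration} is a labelled family $X=(x_1,\dots,x_N)\in(\T)^N$. We write
\[
\mu_X=\frac1N\sum_i\delta_{x_i},\qquad E_N(X)=\frac1N\sum_{i<j}w\Big(\frac{|x_i-x_j|}\e\Big),\qquad \|X-Y\|_p=\Big(\frac1N\sum_i|x_i-y_i|^p\Big)^{1/p}.
\]
Velocities are measured in the same norms. The \emph{length} of a Lipschitz path $Z$ of configurations is $\int\|\dot Z\|_2$.

Two consequences of Assumption \ref{as} will be used often. First, by comparison with an integral,
\begin{equation}\label{B}
E_N(X)\le B(r)<\infty\quad\text{if $X$ has spacing $r\e$ with $r>r_0$.}
\end{equation}
Second, consider groups of at most $ML^d$ points of $\R^d$, indexed by $k\in\Z^d$, such that groups $k$ and $k'$ are at distance at least $\eta L|k-k'|_\infty$. The interaction of one group with all the others is at most
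\begin{equation}\label{tail}
M^2L^{2d}\sum_{k\ne0}w(\eta L|k|_\infty)\le C M^2\eta^{-d}L^d\int_{\eta L/2}^\infty w(s)s^{d-1}\dd s=o(L^d)
\end{equation}
as $L\to\infty$, for fixed $M$ and $\eta$.

\begin{defi}
A sequence of configurations $X^N$ is \emph{loose} if it has spacing $r\e$ for some $r>r_0$ independent of $N$.
\end{defi}

We will ask the prescribed configurations to be loose. For hard spheres this excludes jammed initial data.

\begin{lm}\label{loose}
If $X^N$ has spacing $r\e$ and $\mu_{X^N}\to\rho$ weakly, then $\rho\le\Delta r^{-d}$. Conversely, every continuous probability density $\rho<\Delta r^{-d}$ is such a limit.
\end{lm}

\begin{proof}
For the first assertion, count the points in a fixed cube. For the second, tile $\T$ by cubes $S$ of side $h_N$, with $\e\ll h_N\ll1$. Choose integers $n_S$ with sum $N$ and $|n_S-N\int_S\rho|\le1$. For large $N$, the definition of $\Delta$ allows us to put $n_S$ points with spacing $r\e$ in $S$, at distance at least $r\e$ from its boundary.
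\end{proof}

\subsection{Measures on paths}

Let $\Gamma=C([0,T];\T)$ and $e_t(\gamma)=\gamma(t)$. Set $K(\gamma)=\frac12\int_0^T|\dot\gamma|^2$ if $\gamma\in H^1$, and $K(\gamma)=+\infty$ otherwise. For $Q\in\Prob(\Gamma)$ with marginals $\rho_t=(e_t)_\#Q$, the functional \eqref{A} is
\[
\A(Q)=\int K\dd Q+\int_0^TF(\rho_t)\dd t.
\]
A \emph{motion} is an element $\gamma=(\gamma_1,\dots,\gamma_N)$ of $\Gamma^N$. Its action is \eqref{AN}, and its empirical measure is $Q_\gamma=\frac1N\sum_i\delta_{\gamma_i}$.

Since $K$ has compact sublevel sets, the sets $\{Q:\int K\dd Q\le C\}$ are weakly compact. Let $\mathbf d$ be the $1$-Wasserstein distance on $\Prob(\Gamma)$ associated with the metric $\int_0^T|\gamma(t)-\gamma'(t)|\dd t$. It is weakly continuous, so on each of these compact sets it metrizes weak convergence.

\subsection{Discrete and continuous problems}

Our main result is the following.

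\begin{theo}[hydrodynamic limit]\label{main}
\
\begin{enumerate}
\item If $\gamma^N$ are motions with $\sup_N\A_N(\gamma^N)<\infty$, then $Q_{\gamma^N}$ is weakly relatively compact. If $Q_{\gamma^N}\to Q$, along any subsequence, then $\A(Q)\le\liminf\A_N(\gamma^N)$ along that subsequence.
\item Let $\A(Q)<\infty$, and let $X^N$ be loose with $\mu_{X^N}\to\rho_0$. There are motions $\gamma^N$ such that
\[
\gamma^N(0)=X^N,\qquad Q_{\gamma^N}\to Q,\qquad \A_N(\gamma^N)\to\A(Q).
\]
If $Y^N$ is also loose and $\frac1N\sum_i\delta_{(x^N_i,y^N_i)}\to(e_0,e_T)_\#Q$, one can require in addition that $\gamma^N(T)=Y^N$.
\end{enumerate}
\end{theo}

The second part is false in dimension one, where hard spheres cannot change their order.

Now fix a bounded continuous function $G:\Gamma\to\R$. The model case is
\begin{equation}\label{G}
G(\gamma)=\int_0^TV(\gamma(t))\dd t+\Psi(\gamma(T)).
\end{equation}
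In the $N$-player game, agent $i$ chooses a path starting at $x_i^N$ and pays
\begin{equation}\label{game}
J_i(\gamma)=K(\gamma_i)+G(\gamma_i)+\int_0^T\sum_{j\ne i}w\Big(\frac{|\gamma_i-\gamma_j|}\e\Big)\dd t .
\end{equation}
A \emph{Nash equilibrium} is a motion in which no agent can lower its cost by changing only its own path.

\begin{crl}[variational MFG]\label{mfg}
Let $X^N$ be loose with $\mu_{X^N}\to\overline{\rho_0}$. The functional $\A_N(\gamma)+\int G\dd Q_\gamma$ has a minimizer $\gamma^N$ among motions starting at $X^N$, and every minimizer is a Nash equilibrium of \eqref{game}. The minimal values converge to
\begin{equation}\label{cont}
\min\Big\{\A(Q)+\int G\dd Q\ :\ (e_0)_\#Q=\overline{\rho_0}\Big\}.
\end{equation}
The sequence $Q_{\gamma^N}$ is relatively compact and all its limit points solve \eqref{cont}.
\end{crl}

With the cost \eqref{G}, problem \eqref{cont} is the Lagrangian form of \eqref{euler}, see \cite{BCS}. If $f$ is strictly convex, as for Riesz potentials, all its solutions have the same marginals $\rho_t$, and the whole sequence $\mu_{\gamma^N(t)}$ converges to $\rho_t$ for every $t$.

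\begin{crl}[incompressible flows]\label{inc}
Let $\pi\in\Prob(\T\times\T)$ have both marginals equal to the Lebesgue measure. For each $0<r_0<\Delta^{1/d}$, take loose sequences $X^N,Y^N$ with $\frac1N\sum_i\delta_{(x_i^N,y_i^N)}\to\pi$; such sequences exist. Let $a_N(r_0)$ be the least mean kinetic action of hard spheres of diameter $r_0\e$ moving from $X^N$ to $Y^N$. Then
\[
\lim_{r_0\uparrow\Delta^{1/d}}\ \lim_{N\to\infty}a_N(r_0)=\min\Big\{\int K\dd Q\ :\ \rho_t=1\text{ for all }t,\ (e_0,e_T)_\#Q=\pi\Big\}.
\]
The limit points of the empirical measures of optimal motions, taken in the same order, solve the problem on the right, which is Brenier's.
\end{crl}

For the last statement we change the interaction. Fix $q>1$ and a continuous, compactly supported probability density $\xi$ on $\R^d$. Let $\xi_\ell$ be the periodization of $\ell^{-d}\xi(\cdot/\ell)$. Given a motion, put $a_i(t,x)=\frac1N\xi_\ell(x-\gamma_i(t))$ and $\sigma=\sum_ia_i$. Each agent pays the congestion that it adds:
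\begin{equation}\label{game2}
J_i(\gamma)=K(\gamma_i)+G(\gamma_i)+N\int_0^T\!\!\int_{\T}\big(\sigma^q-(\sigma-a_i)^q\big).
\end{equation}
For $q=2$ this is a pair interaction of range $\ell$, up to an additive constant. The game has the potential $\int(K+G)\dd Q_\gamma+\iint\sigma^q$, so it has Nash equilibria.

\begin{theo}[many neighbours]\label{all}
Let $\ell=\ell_N\to0$ with $N\ell^d\to\infty$. Let $X^N$ have spacing $r\e$ for some $r>0$, with $\mu_{X^N}\to\overline{\rho_0}$. For every sequence of Nash equilibria $\gamma^N$ of \eqref{game2}, the measures $Q_{\gamma^N}$ are relatively compact, and their limit points solve \eqref{cont} with $f(\rho)=\rho^q$.
\end{theo}

If $q=2$, $\xi$ is radial and nonincreasing, and $N\ell^d$ is constant, Corollary \ref{mfg} applies instead. The congestion cost is then no longer $\rho^2$, since it vanishes for small densities.

\begin{remark}\label{cage}
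Corollary \ref{mfg} does not extend to all Nash equilibria. Take hard spheres with $1-1/d<r_0^2<1$, let $1/\e$ be an integer, and start from the lattice $\e\Z^d$. Every point of norm $1/\sqrt d$ is at distance at most $\sqrt{1-1/d}$ from one of the $2d$ unit lattice vectors. Hence an agent cannot travel farther than $\e/\sqrt d$ while the others rest. If $G(\gamma)=\Psi(\gamma(T)-\gamma(0))$ with $\Psi=0$ near the origin, rest is a Nash equilibrium for large $N$. If $\Psi$ is sufficiently negative somewhere, a common translation does better in \eqref{cont}.
\end{remark}

\section{Rearrangement estimate}

This section is purely geometric. Its aim is the following result.

\begin{theo}\label{rearr}
Let $0<r'<r$. There are $C$ and $N_0$, depending only on $r,r',d$, such that for $N\ge N_0$ any two configurations $X,Y$ with spacing $r\e$ are joined by a Lipschitz path of configurations with spacing $r'\e$ and length at most $C(\|X-Y\|_3+\e)$.
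\end{theo}

We dilate space by $1/\e$, so that the torus has side $N^{1/d}$ and $\e$ is replaced by $1$. We fix $r_1\in(r',r)$.

\subsection{Local moves}

\begin{lm}\label{local}
For every $R>0$ there are $R'$ and $C$ with the following property. Let $Z,Z'$ be finite labelled configurations in $\R^d$ with spacing $r_1$. Suppose that every agent whose position differs in $Z$ and $Z'$ lies in the open ball $B_R$ in both. Then $Z$ can be moved to $Z'$ in unit time, with spacing $r'$ and speeds at most $C$. Only agents in $B_{R'}$ move, and they remain in $B_{R'}$.
\end{lm}

\begin{proof}
The same agents lie in $B_R$ in both configurations. Call them inner agents; their number $m$ is bounded in terms of $R,r_1,d$. Since $d\ge2$, the $m$-tuples of distinct points of $B_{R+1}$ form a connected open subset of $\R^{dm}$. The $m$-tuples in $\overline{B_R}$ with spacing $r_1$ form a compact subset of it. Any two of them can therefore be joined by a path of bounded length inside a fixed larger compact subset. Along such a path the spacing is at least some $c=c(R,r_1,d)>0$.

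Put $\Lambda=\max(1,r_1/c)$ and $\lambda=r'/r_1<1$. Define $\Phi(x)=\phi(|x|)x/|x|$ and $\Phi(0)=0$, where
\[
\phi(s)=\begin{cases}\Lambda s& s<R,\\ \max\big\{s,\ \Lambda(R+1)+r_1+\lambda(s-R)\big\}& s\ge R.\end{cases}
\]
There is $R'$ such that $\Phi$ is the identity outside $B_{R'}$ and maps $B_{R'}$ into itself. The function $\phi(s)-\lambda s$ is nonnegative and nondecreasing, so $\Phi-\lambda\,\mathrm{Id}$ is a subgradient of a radial convex function. It follows that $\Phi_t=(1-t)\mathrm{Id}+t\Phi$ satisfies
\[
(\Phi_t(x)-\Phi_t(y))\cdot(x-y)\ge\lambda|x-y|^2,\qquad 0\le t\le1 .
\]
In particular $\Phi_t(Z)$ and $\Phi_t(Z')$ have spacing $r'$.

Move from $Z$ to $\Phi(Z)$ along $\Phi_t(Z)$. Then move the inner agents along the path found above, dilated by $\Lambda$. They keep spacing $\Lambda c\ge r_1$ and stay in $B_{\Lambda(R+1)}$, while the others rest outside $B_{\Lambda(R+1)+r_1}$. This leads to $\Phi(Z')$, from which we return to $Z'$ along $\Phi_t(Z')$.
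\end{proof}

Local moves can be made in parallel. Consider $m$ changes of a configuration on the torus, involving disjoint sets of agents and each confined to a ball of radius $R$. Suppose that every unit ball contains a bounded number of the centres, and that making any subfamily of the changes gives a configuration with spacing $r_1$. We call this a \emph{round} of size $m$.

The changes can be divided into a bounded number of groups, in each of which the centres are more than $2R'+r$ apart. For $N$ large, Lemma \ref{local} applies on the torus, and the moves of one group can be run simultaneously. Each moves a bounded number of agents at bounded speed. Therefore
\begin{equation}\label{round}
\text{a round of size $m$ is realized by a path with spacing $r'$ and length at most } C\sqrt{m/N}.
\end{equation}

\subsection{Routing}

Place a token on every vertex of a finite connected graph $\mathcal G$. A \emph{step} consists in exchanging the tokens along pairwise disjoint edges. Let $\mathrm{rt}(\mathcal G)$ be the least number of steps which suffices to realize every permutation. By \cite{ACG}, a path with $b$ vertices has $\mathrm{rt}\le b$, and Cartesian products satisfy $\mathrm{rt}(\mathcal G\times\mathcal G')\le2\,\mathrm{rt}(\mathcal G)+\mathrm{rt}(\mathcal G')$. Hence the grid $\mathcal G_b=\{1,\dots,b\}^d\times\{0,1\}$ has $\mathrm{rt}(\mathcal G_b)\le C_db$. We need a version which also counts the exchanges.

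\begin{lm}\label{sparse}
A product of $m$ disjoint transpositions of the vertices of $\mathcal G_b$ can be realized in at most $C_db$ steps, each made of at most $2m$ exchanges.
\end{lm}

\begin{proof}
Mark the $2m$ tokens concerned. The grid has a perfect matching, so some permutation sends each marked pair onto an edge. Realize this permutation in $C_db$ steps, and omit every exchange which involves no marked token. The marked tokens follow the same routes as before. The remaining exchanges thus define a permutation $\alpha$ of the vertices which still sends each marked pair onto an edge. Apply $\alpha$, exchange the tokens along these $m$ edges, and apply $\alpha^{-1}$ by repeating the steps of $\alpha$ in reverse order. This conjugate is the required product of transpositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rearr}]
\emph{Sites.} Tile the torus by $n^d$ half-open cubes of side $L\in[L_1,2L_1)$, where $n$ is a power of $2$. Let $D$ be the largest number of points with spacing $r$ in one cube. As $L\to\infty$ we have $D=(\Delta+o(1))(L/r)^d$. Since $r_1<r$, we can fix $L_1=L_1(r,r_1,d)\ge1$ so that a cube contains $D+1$ points $P_0,\dots,P_D$ with spacing $r_1$, at distance at least $r_1$ from its boundary. Their translates to all the cubes are called sites, and the translates of $P_c$ form \emph{layer} $c$. Every configuration occupying distinct sites has spacing $r_1$. All rounds below use the radius $R=4\sqrt d\,L_1$.

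\emph{Colours.} Form a bipartite multigraph on two copies of the set of cubes, with one edge for each agent $i$, from the cube of $x_i$ to the cube of $y_i$. Its degrees are at most $D$. By K\"onig's edge colouring theorem, there are colours $c(i)\in\{1,\dots,D\}$ such that agents of the same colour have distinct initial cubes and distinct final cubes.

Let $\tilde X$ place agent $i$ in the cube of $x_i$, in layer $c(i)$. Let $\tilde Y$ place it in the cube of $y_i$, in layer $c(i)-1$. Passing from $X$ to $\tilde X$ is a round with one change for each occupied cube. Indeed, sites are at distance at least $r_1$ from the other cubes, so any subfamily of these changes gives spacing $r_1$. The same holds for $Y$ and $\tilde Y$. By \eqref{round}, these two passages have bounded length.

\emph{From $\tilde X$ to $\tilde Y$.} We treat the colours $c=1,\dots,D$ in this order. At the beginning of stage $c$, layer $c-1$ is empty and layer $c$ contains exactly the agents of colour $c$. We must exchange the content of the site of each such agent with that of its destination. These transpositions are disjoint.

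Say that an agent has \emph{scale} $j$ if $j\ge0$ is the least integer such that its initial and final cubes are at $\ell^\infty$ distance at most $2^j$ in $(\Z/n\Z)^d$. Let $m_j$ be the number of agents of scale $j$, and put $A=\|X-Y\|_3+1$. An agent of scale $j\ge1$ satisfies $|x_i-y_i|\ge2^{j-1}$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
m_j/N\le\min\{1,\,8A^32^{-3j}\}.
\end{equation}

Fix $j$ and set $b=2^{j+2}$. If $b\le n$, consider the $2^d$ tilings of $(\Z/n\Z)^d$ by boxes of side $b$, shifted by the vectors of $\{0,b/2\}^d$. For each agent of scale $j$, one of these tilings has a box containing both of its cubes; assign the agent to such a tiling. If $b>n$, use the single box $\{1,\dots,n\}^d$.

The sites of layers $c-1$ and $c$ in a box form a grid as in Lemma \ref{sparse}, in which adjacent sites lie in a common ball of radius $R$. For each tiling in turn, apply the lemma in all its boxes simultaneously, to the transpositions assigned to it. The tokens are the contents of the sites, empty or not. Each step is a round of size at most $2m_j$, and there are at most $C2^j$ steps. By \eqref{round} and \eqref{cheb}, stage $c$ has length at most
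\[
C\sum_{j\ge0}2^j\sqrt{m_j/N}\le C\sum_{2^j\le A}2^j+CA^{3/2}\sum_{2^j>A}2^{-j/2}\le CA .
\]
The number $D$ of stages is bounded. Undoing the dilation gives the theorem.
\end{proof}

\section{Separation of a flow into lanes}

\begin{defi}
A \emph{smooth multiphase flow} is a finite family of smooth pairs $(\rho_k,v_k)$ on $[0,T]\times\T$ such that $\rho_k>0$, $\partial_t\rho_k+\nabla\cdot(\rho_kv_k)=0$, and $\rho=\sum_k\rho_k$ has mass one. We identify it with the measure $Q=\sum_kQ_k$, where $Q_k$ is carried by the integral curves of $v_k$ and has initial marginal $\rho_k(0)$.
\end{defi}

The marginals of $Q_k$ are $\rho_k(t)$, and $\int K\dd Q=\frac12\sum_k\iint\rho_k|v_k|^2$. We first reduce to such flows by mollification.

\begin{lm}\label{smooth}
Let $\A(Q)<\infty$. There are smooth multiphase flows $Q^n\to Q$, with total densities $\rho^n$, such that $\max\rho^n<\rho_*$ and $\limsup\A(Q^n)\le\A(Q)$. If $\|\rho_0\|_\infty<\rho_*$, we can require $\rho^n_0\le\|\rho_0\|_\infty$. The same can be required at time $T$, simultaneously, if $\|\rho_T\|_\infty<\rho_*$.
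\end{lm}

\begin{proof}
Choose $t_0$ close to $0$ and $t_1$ close to $T$ at which $F(\rho_t)$ is finite, with $t_0=0$ and $t_1=T$ whenever this is possible. Restrict the paths to $[t_0,t_1]$, reparametrize them affinely on $[s,T-s]$, and extend them by constants to all of $\R$. Letting $s\to0$, and then $t_0\to0$, $t_1\to T$, we recover $Q$ and its action. We may thus assume that the paths are constant outside $[s,T-s]$.

Let $a\in(0,1)$. By tightness there are a finite Borel partition $(\Gamma_k)$ of $\Gamma$ into sets of positive measure, and paths $\omega_k$, such that
\begin{equation}\label{part}
\sum_k\int_{\Gamma_k}\int_0^T|\gamma(t)-\omega_k(t)|\dd t\dd Q\le a .
\end{equation}
The measures $\mu_k=(e_t)_\#(Q|_{\Gamma_k})$ and $j_k=(e_t)_\#(\dot\gamma(t)\,Q|_{\Gamma_k})$ solve the continuity equation. With an even space-time mollifier $\zeta$ of radius less than $s$, set
\[
\rho'_k=(1-a)\,\zeta*\mu_k+aQ(\Gamma_k),\qquad v'_k=(1-a)\,\frac{\zeta*j_k}{\rho'_k}.
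\]
This is a smooth multiphase flow $Q'$. By Jensen's inequality, applied to $|j|^2/\rho$ and to $f$, we have $\A(Q')\le\A(Q)+aTf(1)$. Its total density is $(1-a)\zeta*\rho+a$. This is less than $\rho_*$, because $\rho\le\rho_*$ and $1<\rho_*$, and it satisfies the stated bounds at times $0$ and $T$.

Finally, if $\zeta$ is concentrated enough, \eqref{part} gives $\sum_k\iint|x-\omega_k(t)|\rho_k'\le Ca$. So both $Q$ and $Q'$ are within $\mathbf d$-distance $Ca$ of $\sum_kQ(\Gamma_k)\delta_{\omega_k}$. Let $a\to0$.
\end{proof}

The next result separates the phases without changing the total density.

\begin{prop}\label{lanes}
Let $(\rho_k,v_k)$ be a smooth multiphase flow and $\delta>0$. There is a smooth multiphase flow $(\tilde\rho_k,\tilde v_k)$ such that
\begin{equation}\label{S}
\sum_k\tilde\rho_k=\rho,\qquad \tilde\rho_k(0)=\rho_k(0),\qquad\|\tilde v_k-v_k\|_\infty<\delta,
\end{equation}
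and $\sum_{k\ne l}\iint\tilde\rho_k\tilde\rho_l\le\delta$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the nonempty set of flows satisfying \eqref{S}. The functional $I=\sum_k\iint\tilde\rho_k^2$ is bounded on $\mathcal S$ by $\iint\rho^2$. We claim that, for every element of $\mathcal S$ and every $k\ne l$,
\begin{equation}\label{gain}
\sup_{\mathcal S}I\ \ge\ I+\frac15\iint\min(\tilde\rho_k,\tilde\rho_l)^2 .
\end{equation}
Since $\tilde\rho_k\tilde\rho_l\le\rho\min(\tilde\rho_k,\tilde\rho_l)$, an element which nearly maximizes $I$ then has the required property.

Divide $(0,T)\times\T$ into small boxes. In a box $U$, let $\bar v_k,\bar v_l$ be the values of $\tilde v_k,\tilde v_l$ at the centre. As $d\ge2$, there is a unit vector $\nu$ orthogonal to $\bar v_k-\bar v_l$. Take a cutoff $\chi\in C_c^\infty(U;[0,1])$ and define
\[
a=\frac\chi2\,\inf_U\min(\tilde\rho_k,\tilde\rho_l),\qquad \Theta=\frac a\lambda\,\sin\big(\lambda\,\nu\cdot(x-t\bar v_k)\big)\,\nu,\qquad z=\nabla\cdot\Theta .
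\]
As $\lambda\to\infty$ we have, uniformly,
\[
z=a\cos\big(\lambda\,\nu\cdot(x-t\bar v_k)\big)+O(1/\lambda),\qquad R_m:=(\partial_t+\bar v_m\cdot\nabla)\Theta=O(1/\lambda)\quad(m=k,l).
\]
The last bound holds for both indices because $\nu\cdot\bar v_k=\nu\cdot\bar v_l$. Moreover $\partial_tz+\nabla\cdot(z\bar v_m-R_m)=0$.

In every box, add $(z,z\bar v_k-R_k)$ to the density and flux of phase $k$, and subtract $(z,z\bar v_l-R_l)$ from those of phase $l$. The continuity equations, the total density and the initial data are preserved. For large $\lambda$ we have $|z|\le\frac23\min(\tilde\rho_k,\tilde\rho_l)$, so the densities remain positive. The velocity of phase $k$ changes by
\[
\frac{z(\bar v_k-\tilde v_k)-R_k}{\tilde\rho_k+z},
\]
and similarly for phase $l$. This is uniformly as small as we wish if the boxes are small and then $\lambda$ is large. The inequality in \eqref{S} being strict, the new flow belongs to $\mathcal S$.

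The functional $I$ increases by $2\iint z(\tilde\rho_k-\tilde\rho_l)+2\iint z^2$, which tends to $\iint a^2$ as $\lambda\to\infty$. For small boxes and cutoffs close to $1$ in measure, this limit exceeds $\frac15\iint\min(\tilde\rho_k,\tilde\rho_l)^2$. This proves \eqref{gain}.
\end{proof}

\begin{crl}\label{mean}
In Proposition \ref{lanes} take $\delta\le1$, and call $Q$ and $\tilde Q$ the two flows. The smooth field $u=\sum_k\tilde\rho_k\tilde v_k/\rho$ satisfies $\partial_t\rho+\nabla\cdot(\rho u)=0$ and
\[
\mathbf d(\tilde Q,Q)\le C\delta,\qquad\frac12\iint\rho|u|^2\le\int K\dd Q+C\delta,\qquad\sum_k\iint\tilde\rho_k|\tilde v_k-u|^3\le C\delta,
\]
where $C$ depends only on $(\rho_k,v_k)$ and $T$.
\end{crl}

\begin{proof}
By Gronwall's lemma, used with the Lipschitz constant of $v_k$, integral curves of $v_k$ and $\tilde v_k$ with the same starting point are $C\delta$-close in $C^1$. This gives the first bound and $\int K\dd\tilde Q\le\int K\dd Q+C\delta$. The second follows from $\rho|u|^2\le\sum_k\tilde\rho_k|\tilde v_k|^2$. For the third, all velocities are bounded and $\rho$ is bounded below, so $|\tilde v_k-u|^3\le C|\tilde v_k-u|\le C\sum_{l\ne k}\tilde\rho_l$.
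\end{proof}

\section{Limit of the discrete problems}

\subsection{Compactness and lower bound}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Compactness and the lower bound for the kinetic term follow from the properties of $K$. If $Q_{\gamma^N}\to Q$, then $\mu_{\gamma^N(t)}\to\rho_t$ for each $t$. By Fatou's lemma it suffices to show that $\mu_{X^N}\to\mu$ implies $\liminf E_N(X^N)\ge F(\mu)$.

Tile $\T$ by cubes $S$ of small side $h$ whose boundaries are $\mu$-negligible. Discarding the interaction between different cubes and using \eqref{f}, we get
\[
\liminf E_N(X^N)\ge\liminf\frac1N\sum_S\mathcal E\big(N\mu_{X^N}(S),h/\e\big)\ge\sum_Sh^df\big(h^{-d}\mu(S)\big)=F(\mu^h),
\]
where $\mu^h$ is obtained by averaging $\mu$ on each cube. Since $\mu^h\to\mu$ as $h\to0$ and $F$ is l.s.c., the claim follows.
\end{proof}

\subsection{Building discrete motions from continuous flows}

We will first construct motions with finitely many jumps, possibly at times $0$ and $T$. Their action is defined by \eqref{AN}, ignoring the jumps.

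\begin{lm}\label{fill}
Let $\gamma$ be such a motion, with action $A$. Suppose that its jumps are bridged by Lipschitz paths of total length $\ell\le1$, on which $E_N\le B$. Then there is a continuous motion $\hat\gamma$, with the same first and last configurations, such that
\[
\A_N(\hat\gamma)\le(1+\ell/T)\big(A+(B+1)\ell\big),\qquad\sup_t\|\hat\gamma(t)-\gamma(t)\|_2\le\sqrt{(2A+1)\ell}.
\]
It only passes through configurations of $\gamma$ and of the bridges.
\end{lm}

\begin{proof}
Insert the bridges, run at unit speed for $\|\cdot\|_2$. We obtain a motion $Z$ on $[0,T+\ell]$ with action at most $A+(B+1)\ell$ and $\int\|\dot Z\|_2^2\le2A+1$. Set $\hat\gamma(t)=Z((1+\ell/T)t)$. Both $\hat\gamma(t)$ and $\gamma(t)$ are values of $Z$ on $[t,t+\ell]$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{prop}\label{blocks}
Let $Q$ be a smooth multiphase flow with $\max\rho<\rho_*$, and let $\kappa>0$. There are $r'>r_0$ and, for large $N$, motions $\gamma^N$ with spacing $r'\e$ at all times, such that $Q_{\gamma^N}\to Q$ and $\limsup\A_N(\gamma^N)\le\A(Q)+2T\kappa$.
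\end{prop}

\begin{proof}
\emph{Choice of the parameters.} Fix $\eta\in(0,1)$ and $M<\rho_*$ such that
\[
(1-\eta)^{-d}\max\rho<M,\qquad f\big((1-\eta)^{-d}s\big)\le f(s)+\kappa\quad\text{for }0\le s\le\max\rho .
\]
Let $r>r_0$ be given by Lemma \ref{eos} for $M$ and $\kappa$, and fix $r'\in(r_0,r)$. From now on $C$ may depend on the flow $Q$ and on $\kappa$, but not on the parameters $\delta,\tau,h,N$ introduced next.

Take $\delta\in(0,1)$, and let $(\tilde\rho_k,\tilde v_k)$ and $u$ be as in Corollary \ref{mean}. Choose a time step $\tau$ dividing $T$, so small that
\begin{equation}\label{tau}
\sqrt d\,\big(e^{\tau\,\mathrm{Lip}(u)}-1\big)\le\eta/2,
\end{equation}
and put $t_j=j\tau$. Tile $\T$ by half-open cubes $S$ of side $h\le1/2$ with centres $x_S$. The limits will be taken in the order $N\to\infty$, $h\to0$, $\tau\to0$, $\delta\to0$.

For each $N$ choose phases $k_i$ and integral curves $\omega_i$ of $\tilde v_{k_i}$, $1\le i\le N$, so that the empirical measure of $(k_i,\omega_i(0))$ converges to $\sum_k\delta_k\otimes\rho_k(0)$. The corresponding convergence, with limit $\sum_k\delta_k\otimes\tilde\rho_k(t)$, then holds at every time, and $Q_\omega\to\tilde Q$. These curves serve as guides for the agents and need not avoid each other.

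\emph{Motion during one step.} Let $I_{j,S}$ be the set of indices with $\omega_i(t_j)\in S$. Then $|I_{j,S}|/N\to\int_S\rho(t_j)$. At time $t_j$, place these agents in the cube of centre $x_S$ and side $(1-\eta)h$, using the configuration of Lemma \ref{eos} with $L=(1-\eta)h/\e$, scaled by $\e$. On $[t_j,t_{j+1})$, translate this block rigidly so that its centre follows the integral curve $z_S$ of $u$ with $z_S(t_j)=x_S$. This defines a motion $\gamma$ with jumps at the times $t_j$.

Lift the blocks periodically to $\R^d$. By \eqref{tau}, $|z_S(t)-z_{S'}(t)|_\infty\ge(1-\eta/2)|x_S-x_{S'}|_\infty$ during the step. Two distinct blocks therefore stay at distance at least $\frac\eta2|x_S-x_{S'}|_\infty$. It follows that $\gamma$ has spacing $r\e$ for large $N$, and by \eqref{tail} the interaction between blocks contributes $o(1)$ to $E_N$. Thus, uniformly for $t\in[t_j,t_{j+1})$,
\[
\limsup_{N\to\infty}E_N(\gamma(t))\le\sum_Sh^d\Big(f\Big((1-\eta)^{-d}h^{-d}\!\int_S\rho(t_j)\Big)+\kappa\Big)\le F(\rho(t_j))+2\kappa,
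\]
where we used the choice of $\eta$ and Jensen's inequality.

Since $u$ transports $\rho$, the kinetic action of $\gamma$ tends to $\frac12\iint\rho|u|^2$ as $N\to\infty$ and $h\to0$. The function $t\mapsto F(\rho(t))$ is continuous. By Corollary \ref{mean}, we conclude that
\begin{equation}\label{act}
\limsup_{\tau\to0}\ \limsup_{h\to0}\ \limsup_{N\to\infty}\A_N(\gamma)\le\A(Q)+2T\kappa+C\delta .
\end{equation}
All velocities are bounded by $C$, so $|\gamma_i(t)-\omega_i(t)|\le C(h+\tau)$ for every $i$ and $t$.

\emph{The jumps.} For $i\in I_{j,S}$, Gronwall's lemma and \eqref{tau} give
\[
|\omega_i(t_{j+1})-z_S(t_{j+1})|\le Ch+2\int_{t_j}^{t_{j+1}}|\tilde v_{k_i}-u|(t,\omega_i(t))\dd t .
\]
Just before time $t_{j+1}$, agent $i$ is within $Ch$ of $z_S(t_{j+1})$. Just after, it is within $Ch$ of $\omega_i(t_{j+1})$. By Minkowski's and H\"older's inequalities and Corollary \ref{mean},
\begin{align*}
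\limsup_{N\to\infty}\sum_j\|\gamma(t_j^+)-\gamma(t_j^-)\|_3&\le C\frac h\tau+2\int_0^T\Big(\sum_k\int\tilde\rho_k|\tilde v_k-u|^3\Big)^{1/3}\dd t\\
&\le C\Big(\frac h\tau+\delta^{1/3}\Big).
\end{align*}

Bridge the jumps by Theorem \ref{rearr}, with the values $r$ and $r'$ fixed at the start. The bridges have energy at most $B(r')$ by \eqref{B}, and their total length satisfies $\limsup_N\ell\le C(h/\tau+\delta^{1/3})$. Let $\hat\gamma$ be given by Lemma \ref{fill}. In the iterated limit, $\ell$ and $\mathbf d(Q_{\hat\gamma},Q)$ tend to zero, and by \eqref{act} the upper limit of $\A_N(\hat\gamma)$ is at most $\A(Q)+2T\kappa$. A diagonal choice of $h,\tau,\delta$ gives the sequence $\gamma^N$.
\end{proof}

It remains to attach the prescribed configurations. The spacing in Proposition \ref{blocks} may approach $r_0$ as the approximation improves, so we pass through an intermediate configuration.

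\begin{proof}[Proof of Theorem \ref{main}, part 2]
We treat the case of two prescribed ends; for a free final configuration, omit what concerns time $T$. Let $X^N$ and $Y^N$ have spacing $r\e$, and fix $r_0<r_2<r_1<r$. By Lemma \ref{loose}, $\rho_0$ and $\rho_T$ are bounded by $\Delta r^{-d}<\rho_*$. Take the flows $Q^n$ of Lemma \ref{smooth}, whose initial and final densities obey the same bound.

Fix $n$, and let $\gamma^N$ be given by Proposition \ref{blocks} for $Q^n$ and $\kappa=1/n$. Optimal couplings between empirical measures of $N$ points can be given by permutations. Since $(e_0,e_T)_\#Q^n\to(e_0,e_T)_\#Q$, we can relabel $\gamma^N$ so that
\[
\limsup_{N\to\infty}\big(\|X^N-\gamma^N(0)\|_3+\|Y^N-\gamma^N(T)\|_3\big)\le b_n,\qquad b_n\to0 .
\]
By Lemma \ref{loose} there are configurations $\tilde X^N$ with spacing $r_1\e$ and $\mu_{\tilde X^N}\to\rho^n_0$. Label them so that $\|\tilde X^N-\gamma^N(0)\|_3\to0$. Define $\tilde Y^N$ in the same way at time $T$.

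By Theorem \ref{rearr} and \eqref{B}, we can join $\tilde X^N$ to $\gamma^N(0)$, and $\gamma^N(T)$ to $\tilde Y^N$, by paths whose length tends to zero as $N\to\infty$ and whose energy is bounded independently of $N$. We can also join $X^N$ to $\tilde X^N$, and $\tilde Y^N$ to $Y^N$, with spacing $r_2\e$ and length at most $Cb_n+o(1)$. For these last two paths, the constant $C$ and the energy bound $B(r_2)$ do not depend on $n$.

Two applications of Lemma \ref{fill} now give motions $\hat\gamma^N$ from $X^N$ to $Y^N$ such that
\[
\limsup_{N\to\infty}\A_N(\hat\gamma^N)\le\A(Q)+c_n,\qquad\limsup_{N\to\infty}\mathbf d(Q_{\hat\gamma^N},Q)\le c_n,\qquad c_n\to0 .
\]
A diagonal argument and part 1 finish the proof.
\end{proof}

\subsection{Convergence of minimizers}

\begin{proof}[Proof of Corollary \ref{mfg}]
By \eqref{B}, the motion at rest has action bounded independently of $N$. Minimizers exist by the direct method, since $w$ is l.s.c.\ and nonnegative. When only $\gamma_i$ varies, $J_i$ and $N(\A_N+\int G\dd Q_\gamma)$ differ by a finite constant, so minimizers are Nash equilibria. Their actions are bounded. Part 1 of Theorem \ref{main} gives compactness and the lower bound for the values. Part 2, applied to an arbitrary competitor in \eqref{cont}, gives the upper bound. Hence the values converge and the limit points are optimal.
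\end{proof}

\begin{proof}[Proof of Corollary \ref{inc}]
Lemma \ref{loose} gives loose sequences converging to the Lebesgue measure. Matching them optimally with the two marginals of an $N$-point approximation of $\pi$ produces $X^N$ and $Y^N$ as in the statement.

By Theorem \ref{rearr}, $a_N(r_0)$ is bounded for large $N$. The preceding argument, with both ends prescribed, shows that it converges to
\[
\min\Big\{\int K\dd Q\ :\ \rho_t\le\Delta r_0^{-d}\text{ for all }t,\ (e_0,e_T)_\#Q=\pi\Big\},
\]
and that limit points of optimal motions solve this problem. As $r_0\uparrow\Delta^{1/d}$, these weakly closed constraint sets decrease to the set where $\rho_t\le1$, that is, $\rho_t=1$. On the torus the latter contains a measure of finite action \cite{Brenier}. Since $Q\mapsto\int K\dd Q$ has compact sublevel sets, the minima converge and the limit points of minimizers are optimal.
\end{proof}

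\section{Agents with many neighbours}

The argument of this section is a discrete form of the monotonicity argument of Lasry and Lions \cite{LL}: we average the Nash inequalities over deviations drawn from a competitor.

\begin{proof}[Proof of Theorem \ref{all}]
Here $f(\rho)=\rho^q$. Let $Q$ solve \eqref{cont}. Its action is finite, because $\overline{\rho_0}$ is bounded by Lemma \ref{loose}. We first modify $Q$ so that it starts from $\mu_{X^N}$.

Put $s_N=\e+W_2(\mu_{X^N},\overline{\rho_0})$. On $[0,s_N]$, spread each atom along straight lines to the uniform measure on the ball of radius $r\e/2$ around it. These balls are disjoint, so the resulting density is bounded independently of $N$. On $[s_N,2s_N]$, follow the $W_2$ geodesic to $\overline{\rho_0}$. Along a geodesic on the flat torus the density does not exceed the larger of the $L^\infty$ norms of the endpoints \cite{CEMS}. On $[2s_N,T]$, follow $Q$ with time rescaled.

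Let $R_N\in\Prob(\Gamma)$ be the concatenation, and $\beta=\xi_\ell*(e_t)_\#R_N$. The first two stages have kinetic action $O(s_N)$. The function $\beta$ is bounded during these stages, uniformly in $N$: in the first one it is an average of translates of $\xi_\ell*\mu_{X^N}$, which is bounded because $\ell\ge\e$ for large $N$. Using Jensen's inequality in the last stage, we obtain
\begin{equation}\label{comp}
\limsup_{N\to\infty}\Big(\int(K+G)\dd R_N+\iint\beta^q\Big)\le\A(Q)+\int G\dd Q .
\end{equation}

Let $\gamma=\gamma^N$ be a Nash equilibrium and $\eta=\|\xi_\ell\|_\infty/N$, which tends to zero. By convexity, the congestion paid by agent $i$ is at least $N\iint q\,a_i(\sigma-\eta)_+^{q-1}$. If it deviates to a path $\omega$, it pays at most $\iint q\,\xi_\ell(x-\omega(t))(\sigma+\eta)^{q-1}$. Draw $\omega$ from $R_N$ conditioned to start at $x_i^N$, and average the Nash inequality over $\omega$ and $i$:
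\[
\int(K+G)\dd Q_\gamma+\iint q\,\sigma(\sigma-\eta)_+^{q-1}\le\int(K+G)\dd R_N+\iint q\,\beta(\sigma+\eta)^{q-1}.
\]
By Young's inequality the last integrand is at most $\beta^q+(q-1)(\sigma+\eta)^q$. By homogeneity, for every $a\in(0,1)$ there is $C_a$ such that
\[
q\,\sigma(\sigma-\eta)_+^{q-1}-(q-1)(\sigma+\eta)^q\ge(1-a)\sigma^q-C_a\eta^q .
\]
With \eqref{comp}, this gives
\[
\limsup_{N\to\infty}\Big(\int(K+G)\dd Q_{\gamma^N}+(1-a)\iint\sigma^q\Big)\le\A(Q)+\int G\dd Q .
\]
In particular $Q_{\gamma^N}$ is relatively compact. Along a subsequence converging to $\bar Q$, the densities $\sigma(t)$ converge weakly to $(e_t)_\#\bar Q$, because $\ell\to0$. By lower semicontinuity, and then letting $a\to0$, we find that $\bar Q$ solves \eqref{cont}.
\end{proof}

\appendix
\section{The ground state energy}

We follow the classical method for thermodynamic limits \cite{Ruelle}, keeping track of the spacing.

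\begin{proof}[Proof of Lemma \ref{eos}]
A diagonal argument in \eqref{f} shows that $f$ is l.s.c. Deleting points shows that it is nondecreasing, and $f(0)=0$. Configurations of finite energy have spacing $r_0$, so $f=\infty$ on $(\rho_*,\infty)$. If $r>r_0$, a configuration with spacing $r$ has bounded energy per point, so $f(\rho)\le C_r\rho$ for $\rho<\Delta r^{-d}$. Since $w$ is bounded below by a positive constant near $0$, counting the pairs in small cubes gives $f(\rho)\ge c\rho^2-C\rho$.

\emph{Claim.} Let $0<\rho'<\rho$, $f(\rho)<\infty$ and $\kappa>0$. There is $r>r_0$ such that, for all large $L$, the cube $[0,L]^d$ contains at least $\rho'L^d$ points with spacing $r$ and energy at most $L^d(f(\rho)+\kappa)$.

Choose $\eta>0$ with $(1+\eta)^{2d}\rho'<\rho$. By \eqref{f}, there are arbitrarily large cubes containing a configuration of density greater than $(1+\eta)^{2d}\rho'$ and energy per unit volume at most $f(\rho)+\kappa/2$. Dilate one of them by $1+\eta$. If some points coincide, which is only possible when $r_0=0$, separate them by a perturbation so small that no distance falls below its value before the dilation. The energy has not increased, and the spacing is now greater than $r_0$. Repeat this block periodically, with gaps equal to $\eta$ times its side. If the block is large enough, the spacing remains greater than $r_0$, and by \eqref{tail} the interaction between blocks is less than $\kappa/4$ per unit volume. The blocks contained in $[0,L]^d$ prove the claim.

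To prove convexity, take $\rho_1,\rho_2$ at which $f$ is finite. Fill large blocks of equal size alternately with the configurations given by the claim for $\rho_1'<\rho_1$ and $\rho_2'<\rho_2$, with gaps of relative size $\eta$. If $\rho_i=0$, use empty blocks and $\rho_i'=0$. By \eqref{tail},
\[
f\Big(\frac{\rho_1'+\rho_2'}{2(1+\eta)^d}\Big)\le\frac{f(\rho_1)+f(\rho_2)}2+2\kappa .
\]
By lower semicontinuity $f$ is midpoint convex, hence convex. Together with the bound $f(\rho)\le C\rho$ near $0$, this gives continuity on $[0,\rho_*)$.

For the last assertion, fix $M'\in(M,\rho_*)$. Choose $a>0$ with $M+2a\le M'$, such that $f$ varies by at most $\kappa/2$ on subintervals of $[0,M']$ of length $2a$. Apply the claim, with $\kappa/2$, to the finitely many pairs $\rho'=(j+1)a$, $\rho=(j+2)a$ with $0\le ja\le M$. Take the smallest of the spacings and the largest of the thresholds on $L$. If $ja\le nL^{-d}<(j+1)a$, keep $n$ points of the $j$-th configuration.
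\end{proof}

\end{document}
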